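# A short proof of the critical scaling limit of the bipartite configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clancy proved that the rescaled component sizes of the near-critical bipartite configuration model converge in $\ell^2$ to the excursion lengths of a thinned Lévy process, both for degrees with finite third moment and for heavy-tailed degrees. We give one short proof of both results, using only textbook probability. The proof counts edges instead of vertices and works with first-passage times instead of excursions. It also covers limits that have both a Brownian part and jumps.

## 1. Results

Let $V_l$ and $V_r$ be disjoint finite sets of vertices with degrees $d_v\ge1$, and suppose the degrees on each side sum to $N$. The *bipartite configuration model* $G$ matches the $N$ left half-edges with the $N$ right half-edges uniformly at random. For a component $C$, let $e(C)$ be its number of edges and $v_s(C)$ its number of vertices on side $s\in\{l,r\}$.

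Everything depends on an index $n\to\infty$. We write $\Rightarrow$ for convergence in distribution, and we pad finite sequences with zeros. A *size-biased ordering* repeatedly picks one of the remaining items with probability proportional to its weight.

For $\kappa,\rho\ge0$, $\lambda\in\mathbb R$ and a nonnegative sequence $\beta\in\ell^3$, put
$$
W^{\kappa,\rho,\lambda,\beta}(t)=\sqrt\kappa\,B(t)+\lambda t-\frac\rho2t^2+\sum_i\beta_i\big(\mathbf 1\{\eta_i\le t\}-\beta_it\big).
$$
Here $B$ is a standard Brownian motion, $\eta_i$ is exponential with rate $\beta_i$, and all are independent.

For such a process $W$, let $I(t)=\inf_{[0,t]}W$ and $W(0-)=0$. An *excursion interval* is a nonempty interval $(t_1,t_2)$ on which $W>I(t_1)$ and for which $W(t_1-)=W(t_2-)=I(t_2)$. Let $\zeta^{\kappa,\rho,\lambda,\beta}$ list the lengths of these intervals in decreasing order. Write $\beta\bowtie\beta'$ for the decreasing merge of two sequences.

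### 1.1 Previous work

Aldous [1] found the scaling limit of the component sizes of the critical Erdős–Rényi graph, and Aldous and Limic [2] introduced the processes above. The critical configuration model was treated by Riordan [13], Joseph [11], and Dhara, van der Hofstad, van Leeuwaarden and Sen [5, 6]. For the bipartite model, van der Hofstad, Komjáthy and Vadon [8] located the phase transition. Clancy [4] determined the critical behaviour in two main theorems, which we state together.

**Theorem 1 (Clancy).** Let $|V_l|=n$ and $|V_r|=m$, with $m/n\to\theta\in(0,\infty)$. Suppose that the limits $\mu_k^s=\lim|V_s|^{-1}\sum_{v\in V_s}d_v^k$ exist and are finite for $k=1,2$. Put
$$
\mu=\mu_1^l,\qquad \nu_n^s=\frac1N\sum_{v\in V_s}d_v(d_v-1),\qquad \nu^s=\lim\nu_n^s .
$$
With $a_n$ as below and $b_n=n/a_n$, suppose that $\nu_n^l\nu_n^r=1+(\lambda_0+o(1))a_n/b_n$. Assume one of the following.

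**(i)** *Finite third moment.* Here $a_n=n^{1/3}$, the maximum degree is $o(n^{1/3})$, and the limits $\mu_3^s$ exist and are finite. The numbers $\kappa_0^s=\mu_3^s/\mu_1^s-(\mu_2^s/\mu_1^s)^2$ are not both zero. Set $\zeta=\zeta^{\kappa_0,\rho_0,\lambda_0\nu^r,0}$, where
$$
\kappa_0=(\nu^r)^3\kappa_0^l+\kappa_0^r,\qquad \rho_0=\frac{(\nu^r)^3\kappa_0^l}{\mu_1^l}+\frac{\kappa_0^r}{\theta\mu_1^r}.
$$

**(ii)** *Heavy tails.* Here $a_n$ is $n^{1/(\tau-1)}$ times a slowly varying function, with $\tau\in(3,4)$. The $i$th largest degrees satisfy $d_i^l/a_n\to h_i^l$ and $d_i^r/a_m\to h_i^r$, where $h^l,h^r\in\ell^3$ and $h^l+h^r\notin\ell^2$. On both sides, $\lim_{K\to\infty}\limsup_n a_n^{-3}\sum_{i>K}(d_i^s)^3=0$. Set $\zeta=\zeta^{0,0,\lambda_0\nu^r/\mu,\beta}$, where
$$
\beta=(\nu^rh^l/\mu)\bowtie(\theta^{1/(\tau-1)}h^r/\mu).
$$

Then the components $C_1,C_2,\dots$, listed in decreasing order of size, satisfy
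$$
b_n^{-1}\big(v_l(C_j),v_r(C_j)\big)_{j\ge1}\Rightarrow(\nu^r\zeta_j,\zeta_j)_{j\ge1}\quad\text{in }\ell^2(\mathbb N;\mathbb R^2).
$$

The paper [4] also has results on triangle counts, which we do not consider.

### 1.2 The theorem proved here

Choose a scale $a$, depending on $n$, and define
$$
b=\frac Na,\qquad p_s=\frac{N}{\sum_{v\in V_s}d_v^2},\qquad w_v=\frac{p_sd_v}{a},\qquad y_v=\frac{p_sd_v-1}{a}\qquad(v\in V_s).
$$
Assume the following for both sides $s$.

- **(H1)** $a\to\infty$, $a=o(b)$ and $b=O(a^2)$.
- **(H2)** $p_s\to\pi_s>0$ and $(1-p_l-p_r)\,b/a\to\lambda\in\mathbb R$. In particular, $\pi_l+\pi_r=1$.
- **(H3)** For each $i$, the $i$th largest $w_v$ on side $s$ tends to a limit $\beta_i^s$. For some $\kappa_s\ge0$,
$$\sum_{v\in V_s}w_vy_v^2\to\kappa_s+\sum_i(\beta_i^s)^3<\infty .$$
- **(H4)** With $\kappa=\kappa_l+\kappa_r$ and $\beta=\beta^l\bowtie\beta^r$, we have $\kappa>0$ or $\beta\notin\ell^2$.

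**Theorem 2.** Assume (H1)–(H4), and let $\zeta=\zeta^{\kappa,\kappa,\lambda,\beta}$. List the components in decreasing order of any one of $v_l+v_r$, $v_l$, $v_r$ or $e$, breaking ties arbitrarily. Then $\zeta\in\ell^2$ almost surely, and
$$
b^{-1}\big(v_l(C_j),v_r(C_j),e(C_j)\big)_{j\ge1}\Rightarrow(\pi_l\zeta_j,\pi_r\zeta_j,\zeta_j)_{j\ge1}\quad\text{in }\ell^2(\mathbb N;\mathbb R^3).
$$

Theorem 1 follows by substitution (Section 7). Theorem 2 also allows $\kappa>0$ together with $\beta\ne0$.

### 1.3 What is new

The main contribution is the proof. The only earlier proof of Theorem 1 that I know is the one in [4]. Its four main parts are replaced as follows.

| Task | In [4] | Here |
|---|---|---|
| Encoding the graph | A perturbed composition of two walks, controlled through subsequential limits | One linear identity, which also bounds the error terms |
| Size-biased sums | A two-dimensional functional limit theorem and Vervaat's inversion theorem | Centring the summands first, so the time change needs only a law of large numbers |
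| Tightness in $\ell^2$ | A bipartite extension of Janson's path counting [9], and subcriticality of the unexplored graph | No further graph estimate, since components are size-biased by their edge counts |
| Identifying the limit | Imported results on point processes of excursions, path regularity and distinctness of excursion lengths | Convergence of first-passage times, with the needed path properties proved directly |

Several ingredients have precedents. Lemma 6 is a first-passage version of Aldous's size-biasing principle [1, Proposition 15]. Its exponential clocks correspond to the exponential excursion levels of Martin and Ráth [12]. Exploring one edge at a time is standard [10]. The split into large and small weights in Lemma 4 follows [2], and Poissonization is used in [11, 4]. The comparison with a Lévy process appears in [3].

Besides Prokhorov's theorem, Skorokhod's representation theorem and basic martingale and Lévy process theory, we use three standard facts. Paths carry the $J_1$ topology on $D[0,\infty)$.

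- **(F1)** Suppose $f_n\to f$. Then $\inf_{[0,t]}f_n\to\inf_{[0,t]}f$ at continuity points $t$ of $f$. If $g_n\to g$ and $f,g$ have no common jump, then $f_n+g_n\to f+g$. If $g_n\ge0$ are nondecreasing and converge locally uniformly to the identity, then $f_n\circ g_n\to f$. See [14].
- **(F2)** Centred compound Poisson processes whose jumps are uniformly $o(1)$, and whose variances at time $1$ tend to $\kappa$, converge in distribution to $\sqrt\kappa B$. This is a case of the martingale central limit theorem [7, Theorem 7.1.4].
- **(F3)** Monotone processes that converge pointwise in probability to a continuous deterministic function converge locally uniformly in probability.

Finally, let $\mathcal M$ be the space of nondecreasing right-continuous functions $[0,\infty)\to[0,\infty)$, with convergence at every positive continuity point of the limit. This is the Polish space of locally finite measures on $[0,\infty)$ with the vague topology.

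## 2. The limit process

Assume (H1)–(H4) until Section 7. Write $W=W^{\kappa,\kappa,\lambda,\beta}$ and
$$T(u)=\inf\{t:W(t)<-u\}.$$

Realize $\eta_i$ as the first arrival of a Poisson process $P_i$ of rate $\beta_i$. Then $W=L-Q$, where
$$
L(t)=\sqrt\kappa B(t)+\lambda t+\sum_i\beta_i(P_i(t)-\beta_it),\qquad Q(t)=\frac\kappa2t^2+\sum_i\beta_i(P_i(t)-1)^+ .
$$
Since $\beta\in\ell^3$, both series converge locally uniformly in probability. For the first, use Doob's inequality. The terms of the second are nonnegative and nondecreasing, with means at most $\beta_i^3t^2/2$.

Thus $L$ is a Lévy process, neither $L$ nor $W$ has negative jumps, and *every increment of $W$ is at most the corresponding increment of $L$*.

**Lemma 3.**

(a) Almost surely $T(u)<\infty$ for all $u$, so $T\in\mathcal M$.

(b) $T(u)/u\to0$ in probability as $u\downarrow0$.

(c) Almost surely, the excursion intervals of $W$ are exactly the nonempty intervals $(T(u-),T(u))$, $u>0$.

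*Proof.* (a) The strong law gives $L(t)/t\to\lambda$ and $P_i(t)/t\to\beta_i$. By (H4), $Q(t)/t\to\infty$. Hence $W(t)\to-\infty$.

(b) Let $H(u)=\inf\{t:L(t)<-u\}$, so that $T(u)\le H(u)$. Put
$$
\psi(z)=\log\mathbb Ee^{-zL(1)}=-\lambda z+\frac\kappa2z^2+\sum_i\beta_i(e^{-z\beta_i}-1+z\beta_i).
$$
By (H4), $\psi(z)/z\to\infty$ as $z\to\infty$. For large $z$, the martingale $e^{-zL(t)-t\psi(z)}$ is bounded up to time $H(u)$. Optional stopping gives $\mathbb Ee^{-\psi(z)H(u)}=e^{-zu}$. Taking $z=\varepsilon/u$, we get for $\gamma>0$ and small $u$
$$
e^{-\varepsilon}\le\mathbb P(H(u)\le\gamma u)+e^{-\gamma\varepsilon\psi(z)/z}.
$$
Let $u\downarrow0$ and then $\varepsilon\downarrow0$. This shows that $H(u)/u\to0$ in probability.

(c) By (b), $T(0)=0$. The function $I$ is continuous, and for $u>0$ we have $\{I=-u\}=[T(u-),T(u)]$. Since $W$ has no negative jumps, $W(t-)=-u$ at both ends of this interval. We claim that $W(t-)>-u$ throughout its interior.

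Fix a rational $t_0>0$. For $\varepsilon\ge0$, define the finite stopping time
$$\sigma_\varepsilon=\inf\{t\ge t_0:W(t)<I(t_0)+\varepsilon\}.$$
Then $\sigma_0$ is the right end of the level set of $I$ containing $t_0$. Also $W(\sigma_\varepsilon)\le I(t_0)+\varepsilon$. By the comparison of increments and the strong Markov property of $L$, the difference $\sigma_0-\sigma_\varepsilon$ is stochastically at most $H(\varepsilon)$. So $\sigma_\varepsilon\uparrow\sigma_0$ almost surely as $\varepsilon\downarrow0$. Any $t\in(t_0,\sigma_0)$ therefore precedes some $\sigma_\varepsilon$ with $\varepsilon>0$, and then $W(t-)\ge I(t_0)+\varepsilon$. Varying $t_0$ proves the claim.

Hence each nonempty $(T(u-),T(u))$ is an excursion interval. Conversely, $I$ is constant on any excursion interval, and $W(t-)=I(t)$ at both its ends. By the claim, these are the ends of a level set of $I$. ∎

## 3. Size-biased sums of degrees

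Put $V_s$ in size-biased order with weights $d_v$. Let $Y_s(i)$ be the sum of $p_sd_v-1$ over the first $i$ vertices, or over all of them if $i>|V_s|$.

**Lemma 4.** As processes in $t$, we have $a^{-1}Y_s(\lfloor p_sbt\rfloor)\Rightarrow W^{\kappa_s,\kappa_s,0,\beta^s}(t)$.

*Proof.* Label $V_s$ so that $w_1\ge w_2\ge\cdots$. By definition, $\sum w_i=p_sb$ and $\sum w_i^2=p_sb/a$. Since $y_i=w_i-1/a$, it follows that
$$
\sum w_iy_i=0,\qquad \sum w_iy_i^2=\sum w_i^2y_i=\sum w_i^3-\frac{p_sb}{a^2}.\tag{1}
$$
In particular, $\sum w_i^3=O(1)$. Also $|y_i|\le w_i/p_s$, because $d_i\ge1$ and $p_s\le1$.

Let $\Pi_i$ be independent Poisson processes of rates $w_i$, with first arrivals $\xi_i$. Sorting the $\xi_i$ gives the size-biased order. By (1),
$$
U(t):=\sum_iy_i\mathbf 1\{\xi_i\le t\}=\sum_iy_i\big(\mathbf 1\{\xi_i\le t\}-w_it\big).
$$

*Large weights.* For fixed $K$, the sum of the first $K$ terms on the right converges in distribution to the $K$th partial sum of $W^{0,0,0,\beta^s}$. So we can let $K=K_n\to\infty$ slowly enough that this sum converges to $W^{0,0,0,\beta^s}$ and, by (H3) and (1),
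$$
\sum_{i>K}w_iy_i^2\to\kappa_s,\qquad\sum_{i>K}w_i^2y_i\to\kappa_s .
$$
Since $\beta^s_i\to0$, we also have $\max_{i>K}w_i\to0$, and hence $\sum_{i>K}w_i^4\to0$.

*Small weights.* The remaining terms are independent of the first $K$, and their sum is
$$
\sum_{i>K}y_i(\Pi_i(t)-w_it)-\sum_{i>K}y_i(\Pi_i(t)-1)^+ .
$$
By (F2), the first sum converges to $\sqrt{\kappa_s}B$.

If $\Pi$ is Poisson with mean $z$, then $(\Pi-1)^+$ has mean $z^2/2+O(z^3)$ and variance at most $\mathbb E\,\Pi(\Pi-1)=z^2$. By Chebyshev's inequality, for any deterministic set $J$ of indices larger than $K$,
$$
\sum_{i\in J}y_i(\Pi_i(t)-1)^+=\frac{t^2}2\sum_{i\in J}w_i^2y_i+o_{\mathbb P}(1).
$$
Apply this separately to the positive and the negative $y_i$. Each part is monotone in $t$, and its coefficient $\sum_Jw_i^2y_i$ is bounded. So (F3), applied along subsequences, makes the error locally uniform. The second sum therefore tends to $\kappa_st^2/2$, and $U\Rightarrow W^{\kappa_s,\kappa_s,0,\beta^s}$.

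*Time change.* The number of $\xi_i$ in $[0,t]$ has mean $p_sbt+O(t^2b/a)$ and variance at most $p_sbt$. Hence $g(t)$, the $\lfloor p_sbt\rfloor$th smallest $\xi_i$, tends to $t$ locally uniformly in probability. (Take $g(t)=0$ if the index is $0$, and cap the index at $|V_s|$.) Since $a^{-1}Y_s(\lfloor p_sbt\rfloor)=U(g(t))$, (F1) completes the proof. ∎

## 4. The exploration

Reveal the edges of $G$ one at a time. A vertex is *discovered* once one of its edges is revealed. A half-edge is *active* if it is unrevealed and its vertex is discovered. Each step is as follows.

> If there is an active half-edge, reveal the edge of the first one, in some fixed order. Otherwise, reveal a uniformly chosen unrevealed edge.

Call a step of the second kind a *start*. Components are explored one after another. Given $G$, they appear in size-biased order with weights $e(C)$.

After $k$ steps, let $i_k^s$ be the number of discovered vertices on side $s$, and $A_k^s$ the number of active half-edges on that side. Let $bT_n(u)$ be the total number of edges in the first $\lfloor au\rfloor$ components, or in all components if there are fewer.

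**Lemma 5.** We have $T_n\Rightarrow T$ in $\mathcal M$. Moreover, for each fixed $t$,
$$
\max_{k\le bt}|i_k^s-p_sk|=O_{\mathbb P}(a).\tag{2}
$$

*Proof.* **The discovery orders.** The orders in which $V_l$ and $V_r$ are discovered are independent size-biased orderings. To see this, sample two such lists in advance and generate the exploration from them.

- At a start, take the next vertex of each list and join a uniform half-edge of one to a uniform half-edge of the other.
- At any other step $k+1$, the chosen half-edge needs a partner on some side $s$. With probability $A_k^s/(N-k)$, give it a uniform active half-edge of that side. Otherwise, give it a uniform half-edge of the next vertex in list $s$.

Given the past, the unused parts of the lists are independent size-biased orderings. So each partner is uniform among the unrevealed half-edges of its side, and each start produces a uniform pair. These are the transition probabilities of the exploration. We define $Y_l$ and $Y_r$ from these two lists.

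**The identity.** Among the first $k$ steps, let $q_k$ count the starts and $c_k$ the steps that discover no vertex. A start discovers two vertices, so
$$i_k^l+i_k^r=k+q_k-c_k .$$
The discovered vertices on side $s$ have total degree $k+A_k^s$. Therefore
$$
p_s(k+A_k^s)=i_k^s+Y_s(i_k^s).\tag{3}
$$
Adding (3) over the two sides gives
$$
A_k:=p_lA_k^l+p_rA_k^r=X_k+q_k-c_k,\tag{4}
$$
where
$$
X_k=Y_l(i_k^l)+Y_r(i_k^r)+(1-p_l-p_r)k .
$$

**The error terms.** Since $i_k^s\le k$, Lemma 4 and (H2) give $\max_{k\le bt}|X_k|=O_{\mathbb P}(a)$. For $k\ge1$, let $j$ be the last time before $k$ with $A_j=0$. Then $q_k=q_j+1$, so (4) gives
$$0\le A_k\le X_k-X_j+1 .$$
Hence $\max_{k\le bt}(A_k^l+A_k^r)=O_{\mathbb P}(a)$, and (2) follows from (3).

Fix $R$. When at most $Ra$ half-edges are active, step $k+1$ discovers no vertex with conditional probability at most $Ra/(N-k)$. The expected number of such steps up to time $bt$ is at most $Rabt/(N-bt)=O(1)$. Since $R$ is arbitrary, $c_{\lfloor bt\rfloor}=O_{\mathbb P}(1)$.

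By (2), the time change $i^s_{\lfloor bt\rfloor}/(p_sb)$ tends to $t$ locally uniformly in probability. The two limits in Lemma 4 are independent and have no fixed jump times, so almost surely they have no common jump. Their sum plus $\lambda t$ has the law of $W$. Thus, with $k=\lfloor bt\rfloor\wedge N$, (F1) gives
$$
Z_n(t):=\frac{A_k-q_k}{a}=\frac{X_k-c_k}{a}\ \Rightarrow\ W(t).
$$

**Passage times.** When the $q$th component is completed, $A_k-q_k=-q$. At every earlier step $A_k-q_k>-q$, because either $q_k<q$, or $q_k=q$ and $A_k>0$. So
$$
T_n(u)=a\wedge\inf\{t:Z_n(t)\le-\lfloor au\rfloor/a\}.
$$
By Skorokhod's theorem we may assume that $Z_n\to W$ almost surely. Then $\inf_{[0,t]}Z_n\to I(t)$ for a dense set of $t$. For $u>0$, we have $I(t)>-u$ if $t<T(u-)$, and $I(t)<-u$ if $t>T(u)$. Hence $T_n(u)\to T(u)$ at every continuity point $u>0$ of $T$. ∎

## 5. From passage times to convergence in $\ell^2$

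The next lemma involves no graph. We write $\|\cdot\|$ for the $\ell^2$ norm.

**Lemma 6.** Let $x^n=(x_1^n\ge x_2^n\ge\cdots\ge0)$ be random finite sequences with deterministic sums $a\to\infty$. Let $T_n(u)$ be the sum of the first $\lfloor au\rfloor$ terms in a size-biased ordering of $x^n$. Suppose that $T_n\Rightarrow T$ in $\mathcal M$, and that $T(u)/u\to0$ in probability as $u\downarrow0$. Then the jumps of $T$ are almost surely square-summable, and $x^n$ converges in distribution in $\ell^2$ to their decreasing rearrangement.

*Proof.* Let $E_i$ be independent rate-one exponential variables, independent of $x^n$. Realize the size-biased order by sorting the ratios $E_i/x_i^n$. Put
$$
K_n(u)=\sum_i\mathbf 1\{E_i\le ux_i^n\},\qquad S_n(u)=\sum_ix_i^n\mathbf 1\{E_i\le ux_i^n\}=T_n\big(K_n(u)/a\big).
$$
Given $x^n$, the variable $K_n(u)$ has mean between $au-u^2\|x^n\|^2/2$ and $au$, and variance at most $au$.

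**The norms are tight.** Since $\mathbb EK_n(1)\le a$ and $T_n(u)$ is tight for each $u$, the variables $S_n(1)$ are tight. We have $\mathbb E[e^{-S_n(1)}\mid x^n]=\varphi(x^n)$, where
$$
\varphi(x)=\prod_i\big(1-(1-e^{-x_i})^2\big)\le\min\Big\{2e^{-x_1},\ \exp\big(-e^{-2x_1}\|x\|^2\big)\Big\}.
$$
The right side tends to $0$ uniformly as $\|x\|\to\infty$. By Markov's inequality,
$$
\mathbb P(\|x^n\|>R)\le\mathbb P(S_n(1)>M)+e^M\sup_{\|x\|>R}\varphi(x).
$$
Choosing first $M$ and then $R$ large shows that $\|x^n\|$ is tight.

Chebyshev's inequality and (F3) now give $K_n(u)/a\to u$ locally uniformly in probability. Hence $S_n\Rightarrow T$ in $\mathcal M$.

**The limit.** The pairs $(x^n,\|x^n\|^2)$ are tight in $\mathbb R^{\mathbb N}\times\mathbb R$. Given any subsequence, pass to a further one along which they converge in distribution. By Skorokhod's theorem we may assume that, almost surely,
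$$
x_i^n\to x_i\ \text{ for all }i,\qquad\|x^n\|^2\to\|x\|^2+\delta .
$$
Here $\delta\ge0$ by Fatou's lemma. Use the same independent sequence $(E_i)$ for every $n$. We claim that, for each $u$,
$$
S_n(u)\to S(u):=\delta u+\sum_ix_i\mathbf 1\{E_i\le ux_i\}\quad\text{in probability.}\tag{5}
$$
The series is finite, since its conditional mean is at most $u\|x\|^2$.

To prove (5), condition on all the $x^n$. The first $J$ terms of $S_n(u)$ converge almost surely to the first $J$ terms of the series. Put
$$\epsilon_{n,J}=\sum_{i>J}(x_i^n)^3\le\|x^n\|^3/\sqrt J .$$
The sum of the remaining terms has variance at most $u\epsilon_{n,J}$. Its mean is within $u^2\epsilon_{n,J}$ of $u\sum_{i>J}(x_i^n)^2$, which tends to $u(\delta+\sum_{i>J}x_i^2)$. Letting $n\to\infty$ and then $J\to\infty$ proves (5).

So $S$ and $T$ have the same law. Since $S(u)/u\ge\delta$, the hypothesis on $T$ forces $\delta=0$ almost surely. The coordinates and the norms of $x^n$ now both converge to those of $x$, so $x^n\to x$ in $\ell^2$.

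The times $E_i/x_i$ with $x_i>0$ are almost surely distinct, so $x$ is the sequence of ranked jumps of $S$. Its law is therefore that of the ranked jumps of $T$, whichever subsequence we began with. ∎

## 6. Proof of Theorem 2

Put $x_C=e(C)/b$, and let $x^n$ list these numbers in decreasing order. Their sum is $N/b=a$. Lemmas 3, 5 and 6 give
$$
x^n\Rightarrow\zeta\quad\text{in }\ell^2.\tag{6}
$$

It remains to pass from edges to vertices. Fix a side $s$ and put $\Delta_C=v_s(C)/b-\pi_sx_C$. Since $v_s(C)\le e(C)$, we have $|\Delta_C|\le x_C$.

Fix $\varepsilon>0$. The first $\lfloor a\rfloor$ components are completed by step $bT_n(1)=O_{\mathbb P}(b)$. By (2), with probability tending to one they all satisfy $|\Delta_C|\le\varepsilon$.

On the other hand, a component with $|\Delta_C|>\varepsilon$ has $x_C>\varepsilon$. Given $G$, it is among the first $\lfloor a\rfloor$ components with probability at least
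$$1-(1-\varepsilon/a)^{\lfloor a\rfloor}\to1-e^{-\varepsilon}>0 .$$
So the probability that such a component exists tends to zero. That is, $\max_C|\Delta_C|\to0$ in probability.

For every $J$,
$$
\sum_C\Delta_C^2\le J\max_C\Delta_C^2+\sum_{j>J}(x_j^n)^2 .
$$
By (6), the left side tends to zero in probability.

Consequently the four vectors
$$
\frac{e(C)}b,\qquad\frac{v_l(C)}{\pi_lb},\qquad\frac{v_r(C)}{\pi_rb},\qquad\frac{v_l(C)+v_r(C)}b,
$$
indexed by components, are within $o_{\mathbb P}(1)$ of one another in $\ell^2$. Order the components by any one of them. Decreasing rearrangement is a contraction in $\ell^2$, so in this order that vector is within $o_{\mathbb P}(1)$ of $x^n$. The same then holds for the other three, and (6) proves the theorem. ∎

## 7. Proof of Theorem 1

Counting edges gives $N/n\to\mu=\theta\mu_1^r$. In both cases $a_n=o(b_n)$, so $\nu^l\nu^r=1$. Since $p_s=1/(1+\nu_n^s)$, we get $\pi_s=1/(1+\nu^s)$ and $\pi_l/\pi_r=\nu^r$.

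Choose
$$b=b_n/\pi_r,\qquad a=N/b\sim\mu\pi_ra_n .$$
Then (H1) holds, and in case (ii) $b=o(a^2)$ because $\tau<4$. The identity
$$1-p_l-p_r=p_lp_r(\nu_n^l\nu_n^r-1)$$
gives (H2) with $\lambda=\lambda_0\nu^r/\mu$. Also $p_s/a\sim f_s/a_n$, where $f_l=\nu^r/\mu$ and $f_r=1/\mu$.

*Case (i).* Here $\beta=0$, and
$$
\sum_{v\in V_s}w_vy_v^2=\frac{p_s^3N}{a^3}\cdot\frac1N\sum_{v\in V_s}d_v\Big(d_v-\frac1{p_s}\Big)^2\to f_s^3\mu\,\kappa_0^s .
$$
So (H3) and (H4) hold with $\kappa=\kappa_0/\mu^2>0$. Since $\rho_0=\kappa_0/\mu$,
$$\mu\,W^{\kappa,\kappa,\lambda,0}=W^{\kappa_0,\rho_0,\lambda_0\nu^r,0}.$$
Multiplying a path by a positive constant does not change its excursion intervals.

*Case (ii).* Since $a_m/a_n\to\theta^{1/(\tau-1)}$, we get $\beta^l=\nu^rh^l/\mu$ and $\beta^r=\theta^{1/(\tau-1)}h^r/\mu$. The tail assumption gives $\sum_{v\in V_s}w_v^3\to\sum_i(\beta_i^s)^3$. By the algebraic identity (1) and $b=o(a^2)$, (H3) holds with $\kappa_s=0$. Finally $\beta\notin\ell^2$, which is (H4).

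In both cases, the sequence $\zeta$ of Theorem 2 is the one in Theorem 1. Multiplying the first two coordinates in Theorem 2 by $b/b_n=1/\pi_r$ gives the limit $(\nu^r\zeta_j,\zeta_j)_{j\ge1}$. ∎

## References

1. D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, *Ann. Probab.* 25 (1997), 812–854.
2. D. Aldous and V. Limic, The entrance boundary of the multiplicative coalescent, *Electron. J. Probab.* 3 (1998), no. 3.
3. S. Bhamidi, R. van der Hofstad and J. S. H. van Leeuwaarden, Novel scaling limits for critical inhomogeneous random graphs, *Ann. Probab.* 40 (2012), 2299–2361.
4. D. Clancy, Jr., Near-critical bipartite configuration models and their associated intersection graphs, arXiv:2410.11975 (2024).
5. S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen, Critical window for the configuration model: finite third moment degrees, *Electron. J. Probab.* 22 (2017).
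6. S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen, Heavy-tailed configuration models at criticality, *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020), 1515–1558.
7. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
8. R. van der Hofstad, J. Komjáthy and V. Vadon, Phase transition in random intersection graphs with communities, *Random Structures Algorithms* 60 (2022), 406–461.
9. S. Janson, Susceptibility of random graphs with given vertex degrees, *J. Comb.* 1 (2010), 357–387.
10. S. Janson and M. J. Luczak, A new approach to the giant component problem, *Random Structures Algorithms* 34 (2009), 197–216.
11. A. Joseph, The component sizes of a critical random graph with given degree sequence, *Ann. Appl. Probab.* 24 (2014), 2560–2594.
12. J. B. Martin and B. Ráth, Rigid representations of the multiplicative coalescent with linear deletion, *Electron. J. Probab.* 22 (2017).
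13. O. Riordan, The phase transition in the configuration model, *Combin. Probab. Comput.* 21 (2012), 265–299.
14. W. Whitt, Some useful functions for functional limit theorems, *Math. Oper. Res.* 5 (1980), 67–85.
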